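# The Entropic Cosmological Constant Beyond FRW Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A volumetric term in the horizon entropy is known to give an effective cosmological constant in the FRW model. We extend this result to general entropies and to universes without any symmetry. For an arbitrary entropy-area relationship we construct field equations that reduce to the entropic Friedmann equation. If that equation has a regular de Sitter root and matter obeys the usual energy conditions, we prove that on closed slices of flat or hyperbolic topology the expansion rate approaches its de Sitter value exponentially, for as long as the solution exists and however large the inhomogeneities are. For small analytic perturbations of a flat dust universe we also prove global existence and uniform convergence of the curvature to that of de Sitter space. The volumetric term generates such a root only when its coefficient is negative.

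## I. Introduction

Supernova observations established that the expansion of the Universe is accelerating [1], and the cause is still unknown. The proposed explanations fall into two groups. The first keeps general relativity (GR) and adds a source with negative pressure. Its simplest member is the cosmological constant, whose value is hard to understand [2]. The second keeps the known matter and changes the gravitational sector [3].

One route to such a change is to regard gravity as thermodynamic in origin [4,5]. The Clausius relation on the apparent horizon gives the Friedmann equation, so corrections to the entropy become corrections to the cosmic dynamics [6]. Díaz-Saldaña, López-Domínguez and Sabido [7] used an entropy with a term proportional to $A^{3/2}$ and found an effective cosmological constant $\Lambda_{\rm eff}$ in the limit of vanishing density. Their model was later shown to share its Friedmann equation with the Dvali-Gabadadze-Porrati (DGP) model [8], generalized and compared with data [9], and combined with a bounce [10]. Many other entropies have been studied [11,12].

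These de Sitter limits are all obtained for an FRW metric. A true cosmological constant does more, since it drives anisotropic and inhomogeneous universes toward de Sitter space [13–16]. To ask the same of $\Lambda_{\rm eff}$ one needs field equations beyond FRW. The DGP model is a poor candidate, because its self-accelerating branch has a ghost [17]. Entropic Friedmann equations have also been matched to $f(Q)$ gravity [18] and, in spherical symmetry, to quasi-topological gravity [19]. To our knowledge, no attractor theorem without symmetry is known for an entropic cosmological constant.

In this work we prove such a theorem. We first determine which entropies define a $\Lambda_{\rm eff}$. We then extend their Friedmann equations to general spacetimes, under assumptions stated below. The extended equations have a monotone quantity that controls the late-time evolution for data of any size. Finally, we construct global solutions without symmetry and find their asymptotic form.

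## II. The entropy-area relationship

We set $c=\hbar=k_B=1$ and let $S(A)$ be a smooth function. In an FRW universe the apparent horizon has radius $\tilde r_A=X^{-1/2}$ and area $A=4\pi/X$, where $X=H^2+\kappa/a^2$. Following [6], we insert $T=1/2\pi\tilde r_A$ and $\delta Q=A(\rho+P)H\tilde r_A\,dt$ in $\delta Q=T\,dS$. The continuity equation then gives $(8\pi G/3)\,d\rho=4GS'(A)\,dX$, that is,

$$
F(X)=\frac{8\pi G}{3}\rho,\qquad F'(X)=4G\,S'\!\left(\frac{4\pi}{X}\right). \tag{1}
$$

Let $X_0$ be the initial value of $X$. Our only requirement on the entropy is that there be a number $X_*=H_*^2$, with $H_*>0$ and $X_*\le X_0$, such that

$$
F(X_*)=0,\qquad F'>0\ \text{ on }[X_*,X_0]. \tag{2}
$$

The second condition says that the entropy increases with the area over this range. We define $\Lambda_{\rm eff}=3H_*^2$.

The function $F$ contains an integration constant, which is a bare cosmological constant. Its role depends on the integral $\int^\infty S'A^{-2}dA$.

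If this integral converges, the bare constant is removed by setting $F(0)=0$. Then $F=16\pi G\int_{4\pi/X}^\infty S'A^{-2}dA$, and the roots are given by

$$
\int_{A_*}^\infty\frac{S'(A)}{A^2}\,dA=0,\qquad \Lambda_{\rm eff}=\frac{12\pi}{A_*}. \tag{3}
$$

A strictly increasing entropy of this class therefore has no such root without a bare constant. If instead $S'>0$ and the integral diverges, then $F\to-\infty$ as $X\to0$. In that case Eq. (2) holds for every integration constant with $F(X_0)\ge0$.

The terms of the entropy of [7] that matter at late times are $S=\Delta\,A/4G+\epsilon\,(A/2G)^{3/2}$, where $\Delta=1+O(\epsilon^2)>0$. They give

$$
F(X)=\Delta X+6\epsilon\sqrt{2\pi/G}\;X^{1/2}.
$$

For $\epsilon>0$ this function has no positive zero, and the root obtained by squaring the equation is spurious. For $\epsilon<0$ we have $F=\Delta(X-H_*X^{1/2})$, with $F'\ge\Delta/2$ for $X\ge X_*$. Thus Eq. (2) holds for all $X_0\ge X_*$, and

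$$
\Lambda_{\rm eff}=\frac{216\pi\,\epsilon^2}{G\Delta^2},\qquad \epsilon<0. \tag{4}
$$

This is the value found in [7], supplemented by a sign condition. The two signs correspond to the two DGP branches [20].

## III. The modified Einstein equations

Consider a spacetime foliated by copies of a closed connected three-manifold $\Sigma$,

$$
ds^2=-N^2dt^2+h_{ij}\,dx^idx^j .
$$

The unit normal is $n^\mu$, the projector is $h_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$, and $K_{ij}=\dot h_{ij}/2N$ has trace $K$. We write $D_i$, $R_{ij}$ and $R$ for the connection and curvatures of $h_{ij}$. Matter is conserved. Normal observers measure its density $\rho$ and stress $P_{ij}$, and we put $3P=P^i{}_i$.

We represent the correction to the area law by a tensor $\Theta_{\mu\nu}$ in $G_{\mu\nu}=8\pi G\,T_{\mu\nu}+\Theta_{\mu\nu}$. Equation (1) does not determine this tensor away from FRW. We assume that it keeps three properties that it has there:

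- it is isotropic for the normal observers;
- its energy density is uniform on each slice;
- that density depends on the slice only through the horizon area.

The first two assumptions mean that $\Theta_{\mu\nu}=-\Lambda(t)g_{\mu\nu}+q\,h_{\mu\nu}$ for some function $q$. Since $\nabla^\mu h_{\mu\nu}=Kn_\nu+D_\nu\ln N$, the Bianchi identity requires

$$
\nabla^\mu\Theta_{\mu\nu}=\left(\frac{\dot\Lambda}{N}+qK\right)n_\nu+\frac1N D_\nu(Nq)=0. \tag{5}
$$

Hence $Nq$ is uniform on each slice, and so is $K$ whenever $\dot\Lambda\neq0$. We therefore use slices of constant mean curvature (CMC), $K=3H(t)$. For $H\ne0$, Eq. (5) then fixes $q=-\dot\Lambda/3HN$.

To apply the third assumption we define $a=V^{1/3}$, where $V$ is the volume of the slice, and again set $4\pi/A=X=H^2+\kappa/a^2$. Here $\kappa$ is a constant of the model, equal to $a^2R/6$ for the FRW universe to be reproduced. In that universe $G_{\mu\nu}n^\mu n^\nu=3X$, so Eq. (1) determines $\Lambda$. We arrive at

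$$
G_{\mu\nu}+\Lambda g_{\mu\nu}+\frac{\dot\Lambda}{3HN}\,h_{\mu\nu}=8\pi G\,T_{\mu\nu},\qquad \Lambda=3\,[X-F(X)]. \tag{6}
$$

These are the modified Einstein equations. They reduce to Eq. (1) for every entropy and every sign of $\kappa$.

For $\kappa=0$ they are local. On any range where $4GS'\ne1$ and $\dot H\neq0$, they also follow from the covariant action

$$
I=\frac1{8\pi G}\int d^4x\sqrt{-g}\left[\tfrac12\,{}^{(4)}\!R\pm\sqrt{-(\partial\phi)^2}-\mathcal V(\phi)\right]+I_{\rm matter}.
$$

To see this, define $\phi(H)$ by $d\phi=-d\Lambda/3H=2(4GS'-1)\,dH$, put $\mathcal V=\Lambda$, and choose the sign to be that of $\dot\phi$. The scalar then contributes $-\mathcal Vg_{\mu\nu}+(\dot\phi/N)h_{\mu\nu}=\Theta_{\mu\nu}$, and its own equation is Eq. (5).

This action is the cuscuton of Afshordi, Chung and Geshnizjani, which has no propagating scalar mode when $\phi$ labels the slices [21]. The volumetric entropy with $\Delta=1$ gives $\mathcal V=3H_*^2e^{-\phi/H_*}$. That potential was already known to reproduce the flat DGP background, and its linear perturbations were studied in [22].

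We now decompose Eq. (6). Write $K_{ij}=Hh_{ij}+\sigma_{ij}$ and $\sigma^2=\sigma_{ij}\sigma^{ij}$, and define

$$
\Phi=H^2-\frac\Lambda3=F(X)-\frac{\kappa}{a^2},\qquad W=\sigma^2+4\pi G(\rho+3P). \tag{7}
$$

The momentum constraint is that of GR, and the Hamiltonian constraint is

$$
6\Phi=16\pi G\rho+\sigma^2-R. \tag{8}
$$

Equation (6) also gives ${}^{(4)}\!R_{nn}=4\pi G(\rho+3P)-\Lambda-\dot\Lambda/2HN$. We insert this in the Raychaudhuri identity $3\dot H=D^2N-N(3H^2+\sigma^2+{}^{(4)}\!R_{nn})$. The terms in $\dot H$ and $\dot\Lambda$ combine into $\dot\Phi$, leaving

$$
-D^2N+(3\Phi+W)N=-\frac{3\dot\Phi}{2H}. \tag{9}
$$

The trace-free (TF) spatial part of Eq. (6) is

$$
\dot\sigma^i{}_j=-3HN\sigma^i{}_j+\left[D^iD_jN-NR^i{}_j+8\pi GN P^i{}_j\right]^{\rm TF}. \tag{10}
$$

The entropy enters these equations only through the relation between $\Phi$, $H$ and $a$. This allows us to treat all entropies at once.

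## IV. The effective cosmological constant

Consider any smooth solution of Eq. (6) for $0\le t<t_{\max}$, with $H(0)>0$ and an entropy obeying Eq. (2). We assume

$$
\rho\ge0,\qquad \rho+3P\ge0,\qquad \min_\Sigma R\le\frac{6\kappa}{a^2}\le0. \tag{11}
$$

The last condition is guaranteed by the topology in the cases of interest. It holds with $\kappa=0$ whenever $\Sigma$ admits no metric of positive scalar curvature, as is true of the three-torus and its quotients [23]. Suppose next that $\Sigma$ admits a metric of sectional curvature $-1$ and volume $V_h$. A theorem of Perelman states that every metric on $\Sigma$ with $R\ge-6$ has $V\ge V_h$ [24]. By rescaling, the condition holds for every metric with the FRW value $\kappa=-V_h^{2/3}$.

Our argument adapts the monotonicity of the rescaled volume in GR. That idea was developed in [25] and extended to a constant $\Lambda$ in [26]. The same topological obstruction is used in [15].

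At a minimum of $R$, Eqs. (8) and (11) give $\Phi\ge-\kappa/a^2\ge0$, and hence $F(X)\ge0$. By Eq. (2), $F$ is negative just below $X_*$, so $X$ cannot drop below that value. Since $H^2\ge X$, continuity gives $H\ge H_*$ throughout.

Let $\langle\cdot\rangle$ be the volume average on a slice, and normalize $t$ by $\langle N\rangle=1$. Then $t$ is the mean proper time, $\dot a=Ha$, and $a\ge a_0e^{H_*t}$. The average of Eq. (9) shows that $E=a^2\Phi=a^2F-\kappa$ obeys

$$
\dot E=-\frac23Ha^2\langle NW\rangle\le0. \tag{12}
$$

Thus $a^2F$ and $F$ are non-increasing. It follows that $X$ is non-increasing and stays in $[X_*,X_0]$, and that $H\le H(0)$. In terms of the entropy, Eq. (12) reads

$$
T\dot S=\frac{H}{GX^{3/2}}\left(F+\frac13\langle NW\rangle\right)\ge0. \tag{13}
$$

In FRW the right side equals $\delta Q/dt$, and we recover the Clausius relation. In general the shear also produces horizon entropy.

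There is a pointwise estimate as well. At a maximum of $N$ we have $D^2N\le0$, so Eq. (9) gives $\dot\Phi\le-2H\Phi\max_\Sigma N$. Therefore, at every point,

$$
\dot\Phi\le-2HN\Phi. \tag{14}
$$

The proper time $s$ along a timelike curve leaving the initial slice satisfies $ds\le N\,dt$. Hence $\Phi\le\Phi_0e^{-2H_*s}$ along every such curve. By Eq. (12) the same bound holds with $s$ replaced by $t$.

Let $m$ be the smaller of $1$ and $\min_{[X_*,X_0]}F'$, so that $0\le X-X_*\le F/m$. We have $H^2-H_*^2=X-X_*-\kappa/a^2$ and $\Lambda-\Lambda_{\rm eff}=3(X-X_*)-3F$. Consequently

$$
0\le H^2-H_*^2\le\frac{\Phi_0}{m}\,e^{-2H_*s},\qquad |\Lambda-\Lambda_{\rm eff}|\le\frac{3\Phi_0}{m}\,e^{-2H_*s}. \tag{15}
$$

The exponent in the first bound is optimal, because the empty open FRW solution has $H^2-H_*^2=|\kappa|/a^2$.

The third term of Eq. (6) decays in an integrated sense. Since $X$ is monotone, $\int_t^{t_{\max}}|Nq|\,dt'\le H_*^{-1}\max|1-F'|\,(X-X_*)$. For the shear and the matter, we integrate Eq. (12) and use $F\ge0$ to obtain

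$$
\int_0^{t_{\max}}e^{2H_*t}\left\langle N\left[\sigma^2+4\pi G(\rho+3P)\right]\right\rangle dt\le\frac{3F(X_0)}{2H_*}. \tag{16}
$$

We can also find the metric seen by individual observers. Suppose that $t_{\max}=\infty$ and that $\Sigma$ is hyperbolic. By Eq. (8) and Perelman's theorem, $E$ decreases to a limit $E_\infty\ge V_h^{2/3}>0$.

Define the local scale factor $b(t,x)=a_0\exp\int_0^tHN\,dt'$. The volume element is $b^3d\nu$, where $\nu$ is the initial volume measure normalized to one. By Eq. (14), $\Phi b^2=E\,(b/a)^2$ is non-increasing at each $x$. So $b/a$ converges pointwise to a function $\beta(x)$, and

$$
\sqrt{E_\infty/E_0}\;\beta\le b/a\le\sqrt{E_0/E_\infty}. \tag{17}
$$

Now $a^2\langle NW\rangle=\int NWb^2(b/a)\,d\nu$. Equations (12) and (17) therefore give $\int d\nu\,\beta\int b^2W\,ds<\infty$, where $ds=N\,dt$ along the normal worldlines.

Let $\Omega\subset\Sigma$ be the set where $\beta>0$ and $\int b^2W\,ds<\infty$. Then $\beta=0$ almost everywhere outside $\Omega$. By dominated convergence, the fraction $\int_{\Sigma\setminus\Omega}(b/a)^3d\nu$ of the volume lying outside $\Omega$ tends to zero.

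Fix $x\in\Omega$. There $b\to\infty$, and since $H$ is bounded, $s\to\infty$. By Eq. (15), $be^{-H_*s}$ tends to a positive limit with error $O(e^{-2H_*s})$. For any nonzero vector $\xi$ tangent to $\Sigma$ at $x$ we have $|\partial_s\ln(b^{-2}h_{ij}\xi^i\xi^j)|\le2|\sigma|$. The Cauchy-Schwarz inequality gives

$$
\int_s^\infty|\sigma|\,ds'\le\left(\int_s^\infty b^2W\,ds'\right)^{1/2}\left(\int_s^\infty b^{-2}ds'\right)^{1/2}=o(e^{-H_*s}).
$$

Hence there is a positive definite $h^\infty_{ij}(x)$ such that

$$
e^{-2H_*s}\,h_{ij}(s,x)=h^\infty_{ij}(x)+o(e^{-H_*s}). \tag{18}
$$

This is the leading late-time behavior produced in GR by a cosmological constant $3H_*^2$ [27]. We have proved our first result.

*Under conditions (2) and (11), an initially expanding smooth solution of Eq. (6) has $H\ge H_*$ and non-decreasing horizon entropy, and it obeys Eqs. (15) and (16), for as long as it exists. If it exists for all $t$ and $\Sigma$ is hyperbolic, Eq. (18) holds on a set whose fraction of the volume tends to one. No symmetry or smallness is required.*

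## V. Global solutions

We now remove the assumption of global existence for data close to FRW. Take $\kappa=0$, $\Sigma=\mathbb R^3/(2\pi\mathbb Z)^3$, and dust with rest density $\rho_d$ and covariant spatial velocity $u_i$. We use a time $\tau\ge0$ that counts e-folds, set $z=e^{-\tau}$, and write

$$
h_{ij}=z^{-2}\gamma_{ij},\qquad \sigma^i{}_j=z^{3/2}Y^i{}_j,\qquad N=\frac{1+z\lambda}{H},\qquad \Phi=z^2E .
$$

The last relation replaces the earlier definition of $E$, and $H=[F^{-1}(z^2E)]^{1/2}$. The parametrization of $\tau$ is fixed by $\int\lambda\,d^3x=0$. In this section indices are raised with $\gamma$, whose connection is $\nabla$. We also put

$$
\Gamma=\sqrt{1+z^2u^iu_i},\qquad J=\rho_d\Gamma\sqrt h,\qquad v^i=z^2Nu^i/\Gamma .
$$

Then $W=z^3w$, with $w=Y^i{}_jY^j{}_i+4\pi GJ(2\Gamma^2-1)/(\Gamma\sqrt\gamma)$. Equation (9) becomes

$$
-\nabla^2\lambda+(3E+zw)\lambda+w=c(\tau),\qquad \partial_\tau E=-\tfrac23\,z\,c. \tag{19}
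$$

The definition of $K_{ij}$, Eq. (10), the geodesic equation and mass conservation give

$$
\begin{aligned}
\partial_\tau\gamma_{ij}&=2z\lambda\gamma_{ij}+2z^{3/2}N\gamma_{k(i}Y^k{}_{j)},\\
\partial_\tau Y^i{}_j+\tfrac32Y^i{}_j&=-3z\lambda Y^i{}_j+z^{1/2}\Big[\nabla^i\nabla_jN-NR^i{}_j(\gamma)+\frac{8\pi Gz^3NJ}{\Gamma\sqrt\gamma}\,u^iu_j\Big]^{\rm TF},\\
\partial_\tau u_i&=-v^j\partial_ju_i-\frac{z\Gamma}{H}\,\partial_i\lambda-\frac{z^2N}{2\Gamma}\,u_ju_k\,\partial_i\gamma^{jk},\\
\partial_\tau J&=-\partial_i(Jv^i).
\end{aligned} \tag{20}
$$

Every right side carries at least a factor $z^{1/2}$, which is integrable in $\tau$. We can therefore cover the whole future with the shrinking-radius method of the abstract Cauchy-Kovalevskaya theorem [28].

Fix any flat FRW dust solution obeying Eq. (2). It has constant $\bar\gamma_{ij}$, $\bar J>0$ and $\bar w$, with $Y=u=\lambda=0$ and $\bar E=2z\bar w/3$. The unknown is $U=(\gamma-\bar\gamma,\,Y,\,u,\,J-\bar J,\,E-\bar E)$.

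For a function with Fourier coefficients $f_p$, $p\in\mathbb Z^3$, let

$$
\|f\|_{r,j}=\sum_p(1+|p|)^je^{r|p|}|f_p| .
$$

These norms are submultiplicative for all $r,j\ge0$. Let $|U_p|$ be the sum of the moduli of the $p$-th coefficients of $U$, with those of $\gamma-\bar\gamma$ weighted by $1+|p|$. Define

$$
|U|_r=\sum_pe^{r|p|}|U_p|,\qquad |U|_r^+=\sum_p(1+|p|)e^{r|p|}|U_p| .
$$

We first solve Eq. (19). Subtracting its coordinate mean removes $c$. On functions of zero mean, the background operator $-\bar\nabla^2+3\bar E+z\bar w$ is diagonal, with eigenvalues bounded below by a positive multiple of $(1+|p|)^2$. The full projected operator differs from it by $O(|U|_r)$ as a map from $\|\cdot\|_{r,2}$ to $\|\cdot\|_{r,0}$.

A Neumann series thus gives a unique $\lambda$ on a ball $|U|_r\le\delta_0$, and the mean of Eq. (19) gives $c$. Both $\lambda$, measured in $\|\cdot\|_{r,2}$, and $c-\bar w$ are Lipschitz in $U$ and vanish at $U=0$. For small $\delta_0$, the quantities $\gamma^{ij}$, $1/\sqrt\gamma$ and $\Gamma^{\pm1}$ are Lipschitz by their power series, and $H^{\pm1}$ is Lipschitz by Eq. (2). All the constants, including $\delta_0$, are independent of $r$ and $\tau$.

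Introduce $\theta=2(1-z^{1/2})\in[0,2)$, so that $d\theta=z^{1/2}d\tau$. The system takes the form

$$
\partial_\theta U+\tfrac32z^{-1/2}\,\Pi U=\mathcal G(\theta,U),\qquad \mathcal G(\theta,0)=0,
$$

where $\Pi$ selects the component $Y$. The only quantities in $|\mathcal G|_r$ not controlled by $|U|_r$ are $\partial^2\gamma$, $\partial Y$, $\partial u$ and $\partial J$. They are controlled by $|U|^+_r$ and appear linearly, with Lipschitz coefficients. Hence, on the ball and with $C$ independent of $r$ and $\theta$,

$$
|\mathcal G(U)-\mathcal G(U')|_r\le C|U-U'|^+_r+C\left(|U|_r^++|U'|_r^+\right)|U-U'|_r. \tag{21}
$$

Choose $M=4C$, $r_0=2M+1$ and $r(\theta)=r_0-M\theta\ge1$. On continuous paths $U(\theta)$ use the complete norm

$$
[\![U]\!]=\max\left\{\sup_\theta e^{-M\theta}|U|_{r(\theta)},\ \ M\int_0^2e^{-M\theta}|U|^+_{r(\theta)}\,d\theta\right\}.
$$

Given $U$, let $\tilde U$ solve $\partial_\theta\tilde U+\frac32z^{-1/2}\Pi\tilde U=\mathcal G(U)$ with the prescribed data $U_0$. The term in $\Pi$ is a damping term. With $\omega_p=e^{r_0|p|-M(1+|p|)\theta}$ we therefore have

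$$
\partial_\theta\big(\omega_p|\tilde U_p|\big)+M(1+|p|)\,\omega_p|\tilde U_p|\le\omega_p|\mathcal G_p| .
$$

Integrating and summing over $p$ gives $[\![\tilde U]\!]\le|U_0|_{r_0}+\int_0^2e^{-M\theta}|\mathcal G|_{r(\theta)}d\theta$. The same estimate for a difference, together with Eq. (21), gives

$$
[\![\tilde U-\tilde U']\!]\le\tfrac14\left[1+e^{2M}\big([\![U]\!]+[\![U']\!]\big)\right][\![U-U']\!]. \tag{22}
$$

Let $|U_0|_{r_0}\le\delta=\frac14e^{-2M}\min(1,\delta_0)$. On the ball $[\![U]\!]\le2\delta$ we have $|U|_{r(\theta)}\le\delta_0$, and the factor in Eq. (22) is at most $1/2$. The image of $U=0$ has norm at most $\delta$, so the map is a contraction of this ball. Its fixed point solves Eqs. (19) and (20) for all $\tau\ge0$, with $|U|_1\le\delta_0$. It is analytic in $x$ and, by the equations, smooth in $\tau$.

It remains to check that this solution satisfies all of Eq. (6) when the data satisfy the constraints. The trace of $Y$ and the antisymmetric part of $\gamma_{ik}Y^k{}_j$ obey linear homogeneous ordinary differential equations, so they remain zero. In particular $K=3H$.

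Let $\mathcal C_{\mu\nu}$ be the difference of the two sides of Eq. (6). It is divergence-free, by Eq. (5) and the dust equations. Equations (9) and (10) say that $\mathcal C_{ij}=-\frac13\mathcal C_{nn}h_{ij}$. The condition $\nabla^\mu\mathcal C_{\mu\nu}=0$ is then a linear homogeneous first-order evolution system for $(\mathcal C_{nn},\mathcal C_{ni})$. Its coefficients and unknowns are bounded in $\|\cdot\|_{1/2,1}$ on each finite time interval. The weighted estimate above, applied on successive short steps, shows that zero data stay zero.

Constrained data without symmetry are plentiful. Take any $\gamma-\bar\gamma$ small in $\|\cdot\|_{r_0,2}$, any symmetric trace-free $Y$ small in $\|\cdot\|_{r_0,1}$, and $E=\bar E$. The constraints then define $\rho$, close to its positive FRW value, and a small momentum density $j_i$. At $z=1$ the corresponding dust variables are $J=\sqrt\gamma\,(\rho^2-j^2)^{1/2}$ and $u_i=j_i(\rho^2-j^2)^{-1/2}$.

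Finally we find the asymptotics. The bound $|U|_1\le\delta_0$ controls all spatial derivatives of $U$ and $\lambda$, uniformly in time. The second line of Eq. (20) gives $\partial_\tau Y+\frac32Y=O(z^{1/2})$, so $Y=O(z^{1/2})$. The first line gives $\partial_\tau\gamma=O(z)$. Therefore

$$
\gamma_{ij}=\gamma_{ij}^\infty(x)+O(z),\qquad \sigma^i{}_j=O(z^2),\qquad \rho=O(z^3),
$$

and the same orders hold for their spatial derivatives. Both $\Phi$ and $\partial_\tau\Phi$ are $O(z^2)$, and hence so are $H-H_*$, $\Lambda-\Lambda_{\rm eff}$ and $q$. The mean proper time is $t=\tau/H_*+O(1)$.

The Gauss and Codazzi equations give the components of the Riemann tensor with at most one normal index. The Ricci tensor from Eq. (6) gives the rest. In an orthonormal frame adapted to the slices we find, uniformly on $\Sigma$,

$$
{}^{(4)}\!R_{\mu\nu\alpha\beta}=\frac{\Lambda_{\rm eff}}{3}\left(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha}\right)+O(e^{-2H_*t}). \tag{23}
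$$

At late times $K_{ij}$ is positive definite. The energy $\mathcal E$ of a causal geodesic, measured by the normal observers, then obeys $d\ln\mathcal E/d\tau\le|DN|=O(z^2)$. So $\mathcal E$ is bounded, and the affine length $\int N\,d\tau/\mathcal E$ is infinite. This proves our second result.

*For every entropy and every flat FRW dust universe on the three-torus obeying Eq. (2), there are $r_0,\delta>0$ with the following property. All CMC data that satisfy the constraints and $|U_0|_{r_0}\le\delta$ evolve into a future causally geodesically complete solution of Eq. (6), whose curvature tends to that of de Sitter space according to Eq. (23).*

## VI. Final Remarks

In [7] the entropic cosmological constant appears as the zero-density limit of a Friedmann equation. We have shown that, for the field equations (6), it is an attractor of the nonlinear dynamics without any symmetry. This holds for every entropy that obeys Eq. (2), and the optimal exponent in Eq. (15) depends on the entropy only through $\Lambda_{\rm eff}$.

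For the volumetric entropy the attractor is Eq. (4), and $\Lambda_{\rm eff}\simeq10^{-52}\,{\rm m}^{-2}$ gives $\epsilon\simeq-6\times10^{-63}$. The flat rotation curves discussed in [7] have $v^2\propto\epsilon$ and need $\epsilon>0$. With no bare cosmological constant, the same volumetric term therefore cannot account for both effects in the way proposed there.

The results have definite limits. Equation (6) rests on the assumptions of Sec. III, and for $\kappa\ne0$ it depends nonlocally on the volume of the slice. It assigns $S(A)$ to the cosmological horizon only, unlike the spherical construction of [19]. Spherical topology is excluded from Sec. IV, as expected, since closed FRW models can recollapse. We have not explained the smallness of $\Lambda_{\rm eff}$.

For large data we have not proved that the smooth foliation lasts forever. For small data we have proved it in an analytic class, whereas in GR the corresponding result is known at finite differentiability [14]. Whether Sec. V extends to that regularity remains open.
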